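\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\be}{\beta}
\newcommand{\X}{\langle X\rangle}
\newcommand{\Y}{\langle Y\rangle}
\newcommand{\EX}{\langle\widetilde X\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Minimal bases of matrix identities with forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be an infinite field of characteristic $p\geq0$. An identity with forms for $M_n(\FF)$ is a relation between generic matrices and the coefficients $\si_t$ of characteristic polynomials. Lopatin found a finite basis of these identities, with elements of degree up to $n^2$. We find a minimal basis. It consists of the Cayley--Hamilton identity and Amitsur's formula for $\si_m(x+y)$, where $m$ runs over $1,\ldots,n$ and the numbers $q\lceil n/q\rceil$ for powers $q\leq n$ of $p$. Each of these degrees occurs in every homogeneous basis. We solve the same problem for the relations between the forms alone.

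For matrices with transposition we obtain bases in the same degrees, again optimal, and we remove the hypothesis $p\neq2$. To do so we prove the second fundamental theorem for this case in all characteristics. The method also gives the symplectic relations in all characteristics and proves Lopatin's conjecture on free relations for $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\FF$ is an infinite field of characteristic $p\geq0$ and $n>1$. A {\it $p$-power} is one of the numbers $1,p,p^2,\ldots$; for $p=0$ the only $p$-power is $1$.

\subsection{Notations}
Let $X_1,X_2,\ldots$ be generic $n\times n$ matrices and $R$ the polynomial algebra in their entries. We write $E$ for the identity matrix and define $\si_t$ by $\det(E-\la A)=\sum_t(-\la)^t\si_t(A)$. We use the free algebras of~\cite{L}.
\begin{enumerate}
\item[$\bullet$] $\FF\X$ is the free associative algebra without unity on letters $x_1,x_2,\ldots$, and $\FF\X^{\#}$ is the one with unity. We abbreviate $x_1,x_2,x_3$ to $x,y,z$.
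\item[$\bullet$] The {\it small free algebra} $\si\X_n$ is the commutative algebra generated by symbols $\si_t(a)$, where $1\leq t\leq n$ and $a\in\FF\X$, subject only to $\si_t(\alpha a)=\alpha^t\si_t(a)$ for $\alpha\in\FF$. In it we set $\si_0=1$, $\tr=\si_1$, and $\si_t=0$ for $t>n$.
\item[$\bullet$] $K_n$ and $T_n$ are the kernels of the evaluations $\si\X_n\to R$ and $\si\X_n\otimes\FF\X^{\#}\to M_n(R)$ given by $x_k\mapsto X_k$. Their images are the algebra $R^{GL(n)}$ of matrix invariants and the algebra $\mathcal C_n$ of concomitants.
\item[$\bullet$] $\FF\Y$ is the free algebra on $x_1,x_1^T,x_2,x_2^T,\ldots$ with the involution $a\mapsto a^T$. Using it and $x_k^T\mapsto X_k^T$, we define $\si\Y_n$, $K_n'$, $T_n'$ and the images $R^{O(n)}$, $\mathcal C_n'$. For $p=2$ the symbol $R^{O(n)}$ means just this image.
\end{enumerate}
An ideal is a {\it T-ideal} if it is stable under substitutions of polynomials without constant term for letters; in the case of $\FF\Y$ substitutions commute with the involution. A {\it basis} is a set generating it as a T-ideal. The product $\si_{t_1}(a_1)\cdots\si_{t_k}(a_k)w$, where $w$ is a word, has degree $\sum t_i\deg a_i+\deg w$. An element has degree at most $m$ if it is a linear combination of products of degree at most $m$. It is {\it homogeneous} of degree $m$ if it is a linear combination of products of degree $m$ with all $a_i$ homogeneous.

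Put $[n]=\{1,\ldots,n\}$. With $q$ ranging over $p$-powers, let
$$\M_n=\{q(\lfloor n/q\rfloor+1)\mid q\leq n\},\qquad
\M_n^{\circ}=\{q(\lfloor n/q\rfloor+1)\mid q\leq n,\ q\nmid n\}.$$
If $q_0$ is the largest $p$-power not exceeding $n$, then the largest elements of $[n]\cup\M_n$ and $[n]\cup\M_n^\circ$ are
$$d_n=q_0(\lfloor n/q_0\rfloor+1)\quad\text{and}\quad d_n^\circ=q_0\lceil n/q_0\rceil.$$

\subsection{Results for $\mathcal C_n$}
For $p=0$ the identities with forms were described by Razmyslov~\cite{Raz} and Procesi~\cite{Pr}. Zubkov~\cite{Z} gave an infinite generating set for every $p$. The closest result to ours is Theorem~2.5 of Lopatin~\cite{L}. It gives a finite basis of $K_n$ made of four families:
\begin{enumerate}
\item[(a)] Amitsur's formulas for $\si_t(x+y)$, $t\leq n$;
\item[(b)] the formulas for $\si_t(x^l)$, $t,l\leq n$;
\item[(c)] $\si_t(xy)=\si_t(yx)$, $t\leq n$;
\item[(d)] the partial linearizations of $\si_t$, $n<t\leq2n$.
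\end{enumerate}
Adding the Cayley--Hamilton identity gives a basis of $T_n$. Remark~2.6 of~\cite{L} imposes conditions on (d) that confine $t$ to $\M_n$. No lower bounds are given there.

Theorem~\ref{GL} shows that (b) and (c) are superfluous and that (d) reduces to one two-letter identity for each element of $\M_n$. For $T_n$ only the elements of $\M_n^\circ$ are needed. The resulting bases are irredundant, and the least possible maximal degree of a basis is exactly $d_n$ for $K_n$ and $d_n^\circ$ for $T_n$.

It is known that multiplicativity of the determinant accounts for all relations between forms (Vaccarino~\cite{V}, Chenevier~\cite{Ch}). Our task is to find the degrees in which it must be imposed. We do this by a cocycle argument in the spirit of Lazard's lemma on formal groups.

\subsection{Results for $\mathcal C_n'$}
Finite bases of $K_n'$ and $T_n'$ were obtained in~\cite[Theorem~5.5]{L} for $p\neq2$. They rest on the description of relations in~\cite{ZII,LO,LF}, which has the same restriction. Theorem~\ref{Olarge} gives that description for every $p$; we know of no earlier one for $p=2$. Its proof uses good filtrations, as Donkin~\cite{D} and Zubkov~\cite{Z,ZII} do, and a generic bilinear form, as in~\cite{LS}. From it we derive Theorem~\ref{O}, which gives bases of $K_n'$ and $T_n'$ in the optimal degrees for every $p$.

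In Section~\ref{last} we pass from $\FF$ to any commutative ring. We also extend the description of symplectic relations~\cite{LS} to $p=2$ and prove Conjecture~1.2 of~\cite{LF}. Ordinary polynomial identities of $M_n(\FF)$ are not treated here.

\section{Relations}

A word is {\it primitive} if it is not a proper power. Let $\EX$ be the set of Lyndon words for $x_1<x_2<\cdots$, that is, the lexicographically least representatives of the rotation classes of primitive words. Define $F_m(x,y)$ by
$$\sum_{m\geq0}(-\la)^mF_m(x,y)=\prod_{e}\ \sum_{t\geq0}(-1)^t\la^{t\deg e}\si_t(e),$$
where $e\in\EX$ runs over words in $x,y$. Put
$$A_m=\si_m(x+y)-F_m(x,y),\qquad \chi_m(x)=\sum_{i=0}^m(-1)^i\si_i(x)x^{m-i}.$$
Amitsur's formula~\cite{A} says that $A_m\in K_n$ for all $m\geq1$. For $m>n$ the term $\si_m(x+y)$ is zero by our convention. Also $\chi_n(x)\in T_n$.

\begin{theo}\label{GL}
\begin{enumerate}
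\item[1.] The elements $A_m$, $m\in[n]\cup\M_n$, form a basis of $K_n$.
\item[2.] The elements $\chi_n(x)$ and $A_m$, $m\in[n]\cup\M_n^\circ$, form a basis of $T_n$.
\item[3.] No element can be removed from either basis. Every homogeneous basis of $K_n$ (of $T_n$) has an element of each degree in $[n]\cup\M_n$ (in $[n]\cup\M_n^\circ$). Every basis, homogeneous or not, has an element of degree at least $d_n$ (at least $d_n^\circ$).
\end{enumerate}
\end{theo}

\begin{example}
If $p=0$, or $p>n$, or $n$ is a power of $p$, then $\M_n^\circ$ is empty, so $T_n$ is generated in degrees at most $n$. For $p=2$ and $n=4$ we have $\M_4=\{5,6,8\}$ and $\M_4^\circ=\emptyset$. For $p=2$ and $n=5$ both sets equal $\{6,8\}$.
\end{example}

\begin{remark}\label{arith}
Let $m>n$ be divisible by a $p$-power $q\leq n$. If $m-q\leq n$, then $m\in\M_n$. If $m-q<n$, then $m\in\M_n^\circ$.
\end{remark}

\section{Large free algebra of $GL(n)$-invariants}

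Let $S_\ZZ$ be the graded polynomial ring on symbols $\si_t(e)$, where $t\geq1$ and $e\in\EX$. The {\it large free algebra} is $S=S_\ZZ\otimes\FF$. Let $P_{t,l}$ be the integer polynomial expressing the $t$-th elementary symmetric function of $\xi_1^l,\xi_2^l,\ldots$ through those of $\xi_1,\xi_2,\ldots$. If $w$ is a rotation of $e^l$ and $c$ is a scalar, put $\si_t(cw)=c^tP_{t,l}(\si_1(e),\si_2(e),\ldots)$.

Let $\KK$ be a commutative ring and $u$ a square matrix over $\KK\X$. Write $u$ as a sum of terms $E_{ij}cw$, with $E_{ij}$ a matrix unit, and view each term as an arrow between $i$ and $j$ with label $cw$. In the graded completion of $S_\ZZ\otimes\KK$ set
\begin{equation}\label{D}
D(u)=\prod_\gamma\ \sum_{t\geq0}(-1)^t\si_t(u_\gamma).
\end{equation}
Here $\gamma$ runs over primitive closed paths up to rotation, and $u_\gamma$ is the product of the labels along $\gamma$. By Amitsur's formula, $D(u)$ evaluates to $\det(E-u)$ on matrices of any size. The equality $D(\la a)=\sum_t(-\la)^t\si_t(a)$ defines $\si_t(a)\in S$ for all $a\in\FF\X$.

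\begin{remark}\label{principle}
No nonzero element of $S_\ZZ$ vanishes on complex matrices of all sizes~\cite{Raz,Pr}. So a formula whose arguments have indeterminate scalar coefficients may be checked on complex matrices. It then holds over $\ZZ$ and specializes to every $\KK$. In particular, $D(u)$ does not depend on the decomposition of $u$ and is compatible with substitutions.
\end{remark}

Let $\widetilde K_n\subset S$ and $\widetilde T_n\subset S\otimes\FF\X^{\#}$ be the kernels of evaluation on $n\times n$ matrices.

\begin{theo}[Zubkov~\cite{Z}; see {\cite[Theorem~3.1]{L}}]\label{Zub}
The ideal $\widetilde K_n$ is generated by $\si_t(a)$, where $t>n$ and $a\in\FF\X$. The ideal $\widetilde T_n$ is generated by these elements and all $\chi_n(a)$.
\end{theo}

For a vector space $W$ let $\Gamma(W)=\bigoplus_m\Gamma^m(W)$ be its divided power algebra. Since $\FF$ is infinite, $\Gamma^m(W)$ is spanned by the elements $w^{[m]}$. A homogeneous polynomial map $f$ of degree $m$ on $W$ is the same as a linear map on $\Gamma^m(W)$, via $w^{[m]}\mapsto f(w)$. Such maps, and identities between them, extend to all commutative algebras of scalars. We have $(v+w)^{[m]}=\sum v^{[i]}w^{[m-i]}$. By base $p$ expansion of exponents, $\Gamma(W)$ is generated by the elements $w^{[q]}$ with $q$ a $p$-power (compare~\cite[Lemma~3.11]{L}). We call these the {\it generators}.

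Write $a\circ b=a+b-ab$, so that $1-a\circ b=(1-a)(1-b)$. The unique factorization of words into Lyndon words gives
\begin{equation}\label{Lyndon}
1-\la(x_1+\cdots+x_l)=\prod_e(1-\la^{\deg e}e),
\end{equation}
where $e\in\EX$ runs over words in $x_1,\ldots,x_l$ in increasing order. The next lemma is essentially contained in~\cite{RS,Ch}.

\begin{lemma}\label{factor}
Let $\si_t$, $1\leq t\leq n$, be homogeneous polynomial maps of degree $t$ from $\FF\X$ to a commutative algebra $B$. Put $\si_0=1$, $\si_t=0$ for $t>n$, and $D=\sum_t(-1)^t\si_t$. If $D(a\circ b)=D(a)D(b)$ for all $a,b$, then there is a homomorphism $S\to B$ sending $\si_t(a)$ to $\si_t(a)$ for all $t$ and $a$.
\end{lemma}
\begin{proof}
We check in $B$ the three rules used to define $\si_t(a)\in S$. Amitsur's formula follows by applying $D$ to (\ref{Lyndon}). For $g=1-\la a$ the series $1-\mu gb$ and $1-\mu bg$ are conjugate, so $D(\mu gb)=D(\mu bg)$. The coefficient of $\la^t\mu^t$ gives $\si_t(ab)=\si_t(ba)$. Finally, over $\overline\FF$ we have $D(\la^la^l)=\prod_\zeta D(\zeta\la a)$, where $\zeta$ runs over the roots of $\zeta^l=1$ with multiplicities. Symmetric functions obey the same formula, so $\si_t(a^l)$ is given by $P_{t,l}$.
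\end{proof}

\section{Proof of Theorem~\ref{GL}}

\begin{lemma}\label{mult}
Let $\A$ be $\FF\X$ or $\FF\Y$. Let $\si_1,\ldots,\si_n$ be maps from $\A$ to the center of an algebra $B$ with $\si_t(\alpha a)=\alpha^t\si_t(a)$, and put $\si_0=1$, $\si_t=0$ for $t>n$. Assume one of the following, for all $a,b\in\A$:
\begin{enumerate}
\item[(i)] $A_m(a,b)=0$ for $m\in[n]\cup\M_n$;
\item[(ii)] $A_m(a,b)=0$ for $m\in[n]\cup\M_n^\circ$, and $\chi_n(a)=0$ with respect to a given homomorphism $\A\to B$.
\end{enumerate}
Then $\si_t$ is a homogeneous polynomial map of degree $t$, and $D=\sum_t(-1)^t\si_t$ satisfies $D(a\circ b)=D(a)D(b)$.
\end{lemma}
\begin{proof}
For $t\leq n$, the identity $A_t=0$ expresses $\si_t(a+b)-\si_t(a)-\si_t(b)$ through products $\prod\si_{k_i}(e_i(a,b))$ with $k_i<t$ and $\sum k_i\deg e_i=t$. By induction on $t$ and $l$, the function $\si_t(\alpha_1a_1+\cdots+\alpha_la_l)$ is a homogeneous polynomial of degree $t$ in the $\alpha_i$.

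Put $\de(a,b)=D(a\circ b)-D(a)D(b)$. Let $\de_{i,j}(a,b)$ be the coefficient of $\la^i\mu^j$ in $\de(\la a,\mu b)$, and let $\de_m=\sum_{i+j=m}\de_{i,j}$. Clearly $\de_{i,0}=\de_{0,j}=0$. Suppose that $\de\neq0$, and take the least $m$ with $\de_m\neq0$. For series $a=\la a_1+\la^2a_2+\cdots$ and $b=\la b_1+\la^2b_2+\cdots$ we then have
\begin{equation}\label{approx}
D(a\circ b)\equiv D(a)D(b)+\la^m\de_m(a_1,b_1)\pmod{\la^{m+1}}.
\end{equation}

{\it Step 1: $m$ is not one of the prescribed degrees.} The factorization (\ref{Lyndon}) of $1-\la a-\la b$ begins with $1-\la a$ and ends with $1-\la b$. Its other factors are $1$ modulo $\la^2$. Work modulo $\la^{m+1}$ and split off the factors from the left by (\ref{approx}). Only the first step produces a correction term. The coefficient of $\la^m$ gives $(-1)^mA_m(a,b)=\de_m(a,b)$. This proves the claim, and in particular $m>n$.

{\it Step 2: vanishing components.} The element $\la a\circ\mu b$ has degree one in each of $\la,\mu$. Hence $\de_{i,j}=0$ if $\max\{i,j\}>n$.

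In case (ii) we show that $\de_{i,j}=0$ also when $i+j=m$ and $\max\{i,j\}=n$. Put $H=\chi_0+\cdots+\chi_{n-1}$. Then $(1-a)H(a)=D(a)-\chi_n(a)=D(a)$. Since the values of $D$ are central,
$$(1-\la a)(1-\mu b)\bigl(H(\la a\circ\mu b)-H(\mu b)H(\la a)\bigr)=\de(\la a,\mu b).$$
So the lowest homogeneous part in $\la,\mu$ of the large bracket is $\de_m(\la a,\mu b)$. The bracket has degree less than $n$ in each of $\la,\mu$, which proves the claim.

{\it Step 3: the cocycle condition.} Apply (\ref{approx}) to both bracketings of $\la a\circ\la b\circ\la c$. This gives
$$\de_m(a,b)+\de_m(a+b,c)=\de_m(b,c)+\de_m(a,b+c).$$
Regard $\de_{i,j}$ as a bilinear map on $\Gamma^i(\A)\times\Gamma^j(\A)$. The components of positive degree in each of $a,b,c$ say that
\begin{equation}\label{balance}
\de_m(fg,h)=\de_m(f,gh)
\end{equation}
for homogeneous $f,g,h\in\Gamma(\A)$ of positive degrees with sum $m$.

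Choose products of generators $f,g$ of positive degree with $\de_m(f,g)\neq0$. Among all their factors choose one, $f_1$, of least degree $q$. Then $q$ divides $m$. By (\ref{balance}) we can move factors until $f_1$ stands alone in its argument. Thus $\de_{q,m-q}\neq0$ or $\de_{m-q,q}\neq0$. By Step~2, both $q$ and $m-q$ are at most $n$, and they are less than $n$ in case (ii). Remark~\ref{arith} gives $m\in\M_n$ in case (i) and $m\in\M_n^\circ$ in case (ii). This contradicts Step~1.
\end{proof}

\begin{lemma}\label{lower}
Let $J=K_n$ and $m\in[n]\cup\M_n$, or let $J=T_n$ and $m\in[n]\cup\M_n^\circ$. Then $A_m$ does not lie in the T-ideal generated by the elements of $J$ of degree less than $m$ and all homogeneous elements of degree greater than $m$.
\end{lemma}
\begin{proof}
We construct a homomorphism $h$ that kills this T-ideal but not $A_m$. If $J=T_n$, we always put $h(1\otimes x_k)=0$.

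Let $m\leq n$. We map to $\FF[\varepsilon]/(\varepsilon^2)$. Put $h(\si_m(a))=\alpha^m\varepsilon$ if the linear part of $a$ is $\alpha x$ for some $\alpha\in\FF$, and send all other symbols to zero. An element of $J$ of degree less than $m$ has no constant term and does not involve $\si_m$. So its substitution instances are killed. In a homogeneous element of degree greater than $m$, a term consisting of a single symbol $\si_m(a)$ has $\deg a>1$. So its instances are killed as well. On the other hand, $h(A_m)=-\varepsilon$.

Let $m=qk$, where $q\leq n$ is a $p$-power and $k=\lfloor n/q\rfloor+1\geq2$. If $J=T_n$, choose $q\nmid n$. Take generic matrices $Z_i$ of size $m$. Evaluate $S$ at the block diagonal matrices $\diag(Z_i,\ldots,Z_i)$ with $q$ blocks, and discard all terms of degree greater than $m$. Let $h$ be this map composed with $\si\X_n\to S$, $\si_t(a)\mapsto\si_t(a)$. It kills all instances of homogeneous elements of degree greater than $m$.

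The evaluation sends $D(a)$ to $\det(E-a(Z))^q$, so it kills $\si_t(a)$ whenever $q\nmid t$. In particular it kills $\si_t(a)$ for $n<t<m$. If $J=T_n$, it also kills $\chi_n(a)$, which has the same image as $\pm\si_n(a)$. Now take $f\in J$ of degree less than $m$. By Theorem~\ref{Zub} and the grading, its image in the large free algebra lies in the T-ideal generated by the elements just listed. Hence $h$ kills all instances of $f$.

In $S$ the untruncated $F_m(x,y)$ equals $\si_m(x+y)$. Truncation removes $\si_m(x)$, $\si_m(y)$, and terms containing some $\si_t$ with $n<t<m$. Therefore
$$h(A_m)=-\bigl(\si_k(Z_1+Z_2)-\si_k(Z_1)-\si_k(Z_2)\bigr)^q.$$
This is nonzero because $2\leq k\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GL}]
Let $B$ be the quotient of $\si\X_n$, or of $\si\X_n\otimes\FF\X^{\#}$, by the T-ideal generated by the proposed basis. By Lemmas~\ref{mult} and~\ref{factor}, the quotient map factors through $S$, or through $S\otimes\FF\X^{\#}$, and $\si_t(a)$ goes to zero for $t>n$. Theorem~\ref{Zub} then shows that the quotient map kills $K_n$, or $T_n$. This proves parts 1 and 2.

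Lemma~\ref{lower} gives all of part 3 except the irredundancy of $A_n$ and $\chi_n$ in the basis of $T_n$. The element $\chi_n(x)$ is needed because the others lie in the ideal generated by the symbols $\si_t(a)$. For $A_n$, map to the quotient of $\FF\X^{\#}$ by the words of degree greater than $n$. Send $x_k\mapsto x_k$, $\si_t(a)\mapsto0$ for $1\leq t<n$, and $\si_n(a)\mapsto(-1)^{n+1}a^n$, which is central. This kills all instances of $\chi_n$ and of $A_m$, $m\neq n$. It sends $A_n$ to $\pm((x+y)^n-x^n-y^n)\neq0$.
\end{proof}

\section{Relations for matrix $O(n)$-invariants}

We continue to allow $p=2$. Consider the matrix
$$u(x,y,z)=\begin{pmatrix}x&y-y^T\\ z-z^T&x^T\end{pmatrix}.$$
Its six terms are the arrows of a quiver with two vertices. Define $\pi_m(x,y,z)\in\si\Y_n$ by
$$\sum_{m\geq0}(-\la)^m\pi_m(x,y,z)=\prod_e\ \sum_{t\geq0}(-1)^t\la^{t\deg e}\si_t(\epsilon_ee).$$
Here $e$ runs over the words of primitive closed paths, up to rotation and transposition, and $\epsilon_e=-1$ or $1$ according as the total number of letters $y^T,z^T$ in $e$ is odd or even. We take the lexicographically least representatives for $x<x^T<y<y^T<z<z^T$. For instance, $\pi_m(x,0,0)=\si_m(x)$ and $\pi_2=\si_2(x)-\tr(yz)+\tr(yz^T)$. In the notation of~\cite{L}, $\pi_m=\sum_{t+2r=m}\si_{t,r}$, where $\si_{t,r}$ is the element introduced by Zubkov~\cite{ZII}. For $u=u(a,b,c)$ we write $\pi_m(u)=\pi_m(a,b,c)$ and
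$$\eta_m(u)=\sum_{i=0}^m(-1)^i\pi_i(u)u^{m-i}.$$
The $2\times2$ matrix $\eta_n$ plays the role of the polynomials $\chi_{t,r}$, $\zeta_{t,r}$ of~\cite{L}.

\begin{theo}\label{O}
Let $p$ be arbitrary.
\begin{enumerate}
\item[1.] The ideal $K_n'$ has a basis consisting of
\begin{enumerate}
\item[(a)] $A_m$ for $m\in[n]\cup\M_n$;
\item[(b)] $\si_q(x)-\si_q(x^T)$ for $p$-powers $q\leq n$;
\item[(c)] $\pi_m(x,y,z)$ for $m\in\M_n$.
\end{enumerate}
\item[2.] The ideal $T_n'$ has a basis consisting of the same elements with $\M_n^\circ$ in place of $\M_n$, and of the four entries of $\eta_n(u(x,y,z))$.
\item[3.] Every homogeneous basis of $K_n'$ (of $T_n'$) has an element of each degree in $[n]\cup\M_n$ (in $[n]\cup\M_n^\circ$). Every basis has an element of degree at least $d_n$ (at least $d_n^\circ$).
\end{enumerate}
\end{theo}

Identities of equal degree can be written in disjoint letters and added. This yields homogeneous bases with exactly one element in each of the listed degrees, and by part 3 no homogeneous basis is smaller.

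\section{Large free algebra of $O(n)$-invariants}

Form the ring $S_\ZZ$ on the letters of $\FF\Y$, and identify $\si_t(e)$ with $\si_t(e^T)$ for all primitive $e$. The result is a polynomial ring $S_\ZZ'$. Put $S'=S'_\ZZ\otimes\FF$. By Procesi~\cite{Pr}, no nonzero element of $S'_\ZZ$ of degree at most $N$ vanishes on complex $N\times N$ matrices. So Remark~\ref{principle} applies to $S'$. In $S'$ we define $\pi_m$ and $\eta_m$ by the same formulas, without truncation. Let $\widetilde K_n'\subset S'$ and $\widetilde T_n'\subset S'\otimes\FF\Y^{\#}$ be the kernels of evaluation on $n\times n$ matrices.

\begin{theo}\label{Olarge}
For every $p$, the ideal $\widetilde K_n'$ is generated by $\pi_m(a,b,c)$, where $m>n$ and $a,b,c\in\FF\Y$. The ideal $\widetilde T_n'$ is generated by these elements and the entries of all $\eta_n(u(a,b,c))$.
\end{theo}

For $p\neq2$ this is a reformulation of~\cite[Theorem~6.1 and Lemma~7.3]{L}. The proof below does not use those results.

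\subsection{Pfaffians}
Let $\Omega$ be the block diagonal matrix of a given even size with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a matrix $v$ over $\KK\Y^{\#}$ with even numbers of rows and columns, put $v^*=\Omega^{-1}v^T\Omega$. Here $v^T$ transposes both the matrix and its entries. Call a square matrix {\it admissible} if it has the form $v+v^*$. The admissible $2\times2$ matrices without constant term are the $u(a,b,c)$. The identity matrix is admissible. If $u$ is admissible, then so is $gug^*$ for any rectangular $g$, and so is $u^{-1}=u^{-1}u(u^{-1})^*$ when it exists. The same holds for matrices of formal series.

Let $i\leftrightarrow i'$ interchange the two indices in each block of $\Omega$. Then $(E_{ij}w)^*=\pm E_{j'i'}w^T$, and the sign is minus when $j=i'$. So the admissible matrices without constant term have a basis, independent of $\KK$, of elements $b+b^*$ with $b=E_{ij}w$ and $b^*\neq\pm b$.

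Expand such a matrix $u$ in this basis and apply (\ref{D}). The involution acts on the quiver with no fixed vertex or arrow. It reverses closed paths and preserves their factors in (\ref{D}). A reflection of a polygon fixes a vertex or an edge, so no closed path is a rotation of its reverse. Thus the factors come in equal pairs. Let $\Pi(u)$ be the product of one factor from each pair. Then $\Pi(u)^2=D(u)$. Over a torsion-free ring of scalars, $\Pi(u)$ is the only square root with constant term $1$. Hence formulas for $\Pi$ can be checked by squaring and Remark~\ref{principle}. In particular, for $2\times2$ matrices $\Pi(\la u)=\sum_m(-\la)^m\pi_m(u)$. This is the determinant-pfaffian of Lopatin and Zubkov (see~\cite[Section~1.3]{LO}).

\begin{lemma}\label{pf}
Let $u$ be admissible, and let $u,h,b$ have no constant terms.
\begin{enumerate}
\item[1)] If $1-u'=(1-h)(1-u)(1-h)^*$, then $\Pi(u')=D(h)\Pi(u)$.
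\item[2)] For a decomposition into blocks of even sizes,
$$\Pi(u)=\Pi(u_{22})\,\Pi\bigl(u_{11}+u_{12}(1-u_{22})^{-1}u_{21}\bigr).$$
\item[3)] For $2\times2$ matrices, the coefficient of $\mu$ in $\pi_{m+1}(u+\mu(b+b^*))$ is $(-1)^m\tr(\eta_m(u)b)$.
\item[4)] For $2\times2$ matrices, $\pi_m(u)\in\widetilde K_n'$ if $m>n$.
\end{enumerate}
\end{lemma}
\begin{proof}
All arguments of $\Pi$ here are admissible, as $u_{21}=u_{12}^*$. After squaring, 1) is multiplicativity of the determinant and 2) is the Schur complement formula. For 3), the derivative of $D(u+\mu(b+b^*))$ at $\mu=0$ is $-2D(u)\tr((1-u)^{-1}b)$, and $\Pi(u)(1-u)^{-1}=\sum_m\eta_m(u)$. For 4), evaluate over $\ZZ$. Then $\Omega(1-\la u)$ becomes an alternating $2n\times2n$ matrix, whose Pfaffian has degree at most $n$ in $\la$.
\end{proof}

We also need two classical formulas~\cite{IW,St}. For alternating matrices $W,Z$ and a rectangular matrix $C$,
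\begin{equation}\label{minor}
\Pf((C^TWC)_J)=\sum_I\det(C_{IJ})\Pf(W_I),
\end{equation}
\begin{equation}\label{square}
\Bigl(\sum_J\Pf(Z_J)\Pf(W_J)\Bigr)^2=\det(E-ZW).
\end{equation}
Here $I,J$ are index sets of even size, and $W_I$ is a principal submatrix.

\subsection{Good modules}
Let $\FF$ be algebraically closed, and let $G$ be $GL(N)$ or a product of two such groups, with maximal unipotent subgroup $U$. A finite-dimensional rational module is {\it good} if it is filtered by induced modules $\nabla(\nu)$. We use the following facts from~\cite[II.4]{J}.
\begin{enumerate}
\item[$\bullet$] Exterior powers of the natural module and of its dual are good. So are extensions and tensor products of good modules. Hence a good $G\times G$-module is good for the diagonal subgroup.
\item[$\bullet$] If $M$ is good, then $H^1(G,M)=0$, and $\nabla(\nu)$ has multiplicity $\dim M^U_\nu$ in $M$. Hence $\dim M^G$ depends only on the character of $M$, and not on $p$.
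\item[$\bullet$] For any $M$, we have $\dim M\leq\kappa(M):=\sum_\nu\dim M^U_\nu\dim\nabla(\nu)$, with equality exactly when $M$ is good. Indeed, the quotient indexed by $\nu$ in the canonical filtration of $M$ embeds in the sum of $\dim M^U_\nu$ copies of $\nabla(\nu)$; see also~\cite{Fr}.
\end{enumerate}
Call a surjection of good modules {\it good} if its kernel is good. Good surjections are surjective on invariants, and their tensor products are good surjections. The following lemma is standard.

\begin{lemma}\label{good}
If $L$ is good and $f:L\to M$ satisfies $f(L^U)=M^U$, then $f$ is a good surjection.
\end{lemma}
\begin{proof}
Put $K=\ker f$. The sequence $0\to K^U\to L^U\to M^U\to0$ is exact. So $\dim L\leq\dim K+\dim M\leq\kappa(K)+\kappa(M)=\kappa(L)=\dim L$, and equality holds throughout.
\end{proof}

\subsection{Proof of Theorem~\ref{Olarge} for $\widetilde K_n'$}\label{sft}
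We may assume that $\FF$ is algebraically closed. Fix $d,s\geq1$, and let $S'_s$ be the part of $S'$ of degree $s$ in the letters $x_i,x_i^T$ with $i\leq d$. Take $N>\max\{2s,n\}$ and $G=GL(N)$.

In this subsection $X_1,\ldots,X_d$ are generic $N\times N$ matrices and $\be$ is a generic symmetric one. The group acts by $X_i\mapsto gX_ig^T$ and $\be\mapsto(g^{-1})^T\be g^{-1}$. Let $V$ be the $N$-dimensional module such that the entries of $X_i$ transform as the basis of $V\otimes V$. Let $\mathcal X$ and $\mathcal B$ be the spaces of homogeneous polynomials of degree $s$ in the entries of the $X_i$ and of $\be$, respectively. The substitution $x_i\mapsto X_i\be$, $x_i^T\mapsto X_i^T\be$ defines a map
$$\theta:S'_s\to(\mathcal X\otimes\mathcal B)^G.$$
For $0\leq k<N$ let $\be_k=\diag(1,\ldots,1,0,\ldots,0)$ have rank $k$. Let $I_k\subset\mathcal B$ consist of the polynomials vanishing on its orbit, so that $I_0=\mathcal B$. Let $J_k$ be the intersection of $S'_s$ with the ideal generated by the $\pi_m(a,b,c)$, $m>k$. In Steps 1--4 we prove that
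\begin{equation}\label{claim}
(\mathcal X\otimes I_k)^G\subset\theta(J_k).
\end{equation}

{\it Step 1: highest weight vectors.} Let $\Delta_i$ be the leading principal minors of $\be$. In every characteristic, a general symmetric matrix has the form $h^T\Lambda h$ with $h$ upper unitriangular and $\Lambda$ diagonal. So a highest weight vector in $\FF[\be]$ is determined by its restriction to diagonal matrices. This restriction is a monomial $c\prod\be_{ii}^{l_i}$, and dominance gives $l_1\geq\cdots\geq l_N$. Thus the vector is $c\prod\Delta_i^{l_i-l_{i+1}}$, where $l_{N+1}=0$. It lies in $I_k$ only if it involves some $\Delta_i$ with $i>k$. By the same argument, the highest weight vectors of $\FF[X_i]$ for the two-sided action of $G\times G$ are multiples of products of leading principal minors.

{\it Step 2: two good surjections.} Let $\mathbf X$ be the block diagonal alternating matrix having $s$ blocks $\left(\begin{smallmatrix}0&X_i\\-X_i^T&0\end{smallmatrix}\right)$ for each $i\leq d$. Let $\mathbf B=\Omega\otimes\be$, with $\Omega$ of size $2s$. Denote by $\xi_I$ and $\xi^*_J$ the standard bases of the exterior powers below, and define
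$$\phi:\Lambda^{2s}(\FF^{2ds}\otimes V)\to\mathcal X,\quad \xi_I\mapsto\Pf(\mathbf X_I),$$
$$\psi:\Lambda^{2s}(\FF^{2s}\otimes V^*)\to\mathcal B,\quad \xi^*_J\mapsto\Pf(\mathbf B_J).$$
These maps are equivariant by (\ref{minor}). Their sources are direct sums of tensor products of exterior powers, so they are good. Each Pfaffian is zero or, up to sign, a product of minors, one from each block. Choosing an initial segment of the basis in each copy of $V$ or $V^*$ gives a highest weight vector. In this way we obtain every product of at most $s$ leading principal minors.

For a single matrix $X_i$, the map $\Lambda^{2l}(\FF^{2s}\otimes V)\to\FF[X_i]_l$ is $G\times G$-equivariant. Here the two factors act on the odd-numbered and the even-numbered copies of $V$. For $l\leq s$ it is a good surjection by Step~1 and Lemma~\ref{good}. The map $\phi$ is a direct sum of tensor products of these maps and of zero maps on good modules. So $\phi$ is a good surjection.

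Let $L_k\subset\Lambda^{2s}(\FF^{2s}\otimes V^*)$ be the sum of the components of total degree greater than $2k$ in the first two copies of $V^*$. Its image under $\psi$ is spanned by multiples of minors of size greater than $k$, so it lies in $I_k$. By Step~1 and Lemma~\ref{good}, $\psi:L_k\to I_k$ is a good surjection. Consequently,
$$(\phi\otimes\psi)\bigl((\Lambda^{2s}(\FF^{2ds}\otimes V)\otimes L_k)^G\bigr)=(\mathcal X\otimes I_k)^G.$$

{\it Step 3: invariants of the exterior powers.} Let $C=(c_{ij})$ be a generic $2ds\times2s$ matrix and $\widehat C=C\otimes E$. The element
$$\omega=\sum_{|I|=|J|=2s}\det(\widehat C_{IJ})\,\xi_I\otimes\xi^*_J$$
represents $\Lambda^{2s}\widehat C$, so it is invariant. Its coefficients at the monomials of degree $2s$ in the $c_{ij}$ are linearly independent. Indeed, $N\geq2s$, so $\prod_lc_{i_lj_l}$ is itself a minor of $\widehat C$ up to sign: take the rows $(i_l,l)$ and the columns $(j_l,l)$.

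In characteristic zero, Cauchy's formulas show that the dimension of the invariants in $\Lambda^{2s}(\FF^{2ds}\otimes V)\otimes\Lambda^{2s}(\FF^{2s}\otimes V^*)$ equals the number of these monomials. This module is good, so the same holds for all $p$. Thus the coefficients form a basis of the invariants. The invariants whose second component lies in $L_k$ are spanned by the coefficients at monomials of degree greater than $2k$ in the first two columns of $C$.

{\it Step 4: their images.} Put $Z=\widehat C^T\mathbf X\widehat C$. By (\ref{minor}), $(\phi\otimes\psi)(\omega)$ is the part of degree $2s$ in $C$ of
$$\Theta=\sum_J\Pf(Z_J)\Pf(\mathbf B_J).$$
We have $Z=\sum_i(C_i\otimes X_i-C_i^T\otimes X_i^T)$. The $(j,l)$ entry of $C_i$ is $\sum c_{rj}c_{r+1,l}$, summed over the pairs of rows $r,r+1$ of $C$ that belong to the blocks of $X_i$.

Put $v=\sum_iC_i\Omega\,x_i$ and $u=v+v^*$. Then $v^*=-\sum_iC_i^T\Omega\,x_i^T$, so the substitution defining $\theta$ turns $u$ into $Z\mathbf B$. By (\ref{square}), $\Theta^2=\theta(D(u))$. Everything here is defined over $\ZZ$, and therefore $\Theta=\theta(\Pi(u))$.

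Split $u$ into blocks with $u_{11}$ of size $2\times2$. Multiplying the first two columns of $C$ by $\la$ multiplies $u_{11}$ by $\la^2$, multiplies $u_{12},u_{21}$ by $\la$, and fixes $u_{22}$. By Lemma~\ref{pf}(2), $\Pi(u)$ has only even degrees in these columns, and its part of degree $2m$ is
$$(-1)^m\,\Pi(u_{22})\,\pi_m\bigl(u_{11}+u_{12}(1-u_{22})^{-1}u_{21}\bigr).$$
For $m>k$ its coefficients of degree $s$ lie in $J_k$. This proves (\ref{claim}).

{\it Step 5: conclusion.} By (\ref{claim}) with $k=0$, the map $\theta$ is surjective. For $p=0$ it is also injective, by Procesi's theorem and the specialization $\be=E$. The dimension of $S'_s$ does not depend on $p$. Neither does that of $(\mathcal X\otimes\mathcal B)^G$, since $\mathcal X\otimes\mathcal B$ is good. Hence $\theta$ is bijective for every $p$.

Let $f\in S'_s\cap\widetilde K_n'$. At $\be=\be_n$, the polynomial $\theta(f)$ is the value of $f$ on the upper left $n\times n$ corners of the $X_i$, which is zero. By invariance, $\theta(f)\in(\mathcal X\otimes I_n)^G$. Now (\ref{claim}) and the injectivity of $\theta$ give $f\in J_n$. The reverse inclusion is Lemma~\ref{pf}(4). \qed

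\subsection{Proof of Theorem~\ref{Olarge} for $\widetilde T_n'$}
We use the trace argument of~\cite{Pr} and~\cite[Section~7]{L}. Adjoin new letters $x_0,x_0^T$ and put $\tau(f)=\tr(fx_0)$. A word of total degree one in the new letters is primitive. Up to rotation and transposition it equals $wx_0$ for exactly one $w$. So $\tau$ is a bijection from $S'\otimes\FF\Y^{\#}$ onto the part of the enlarged algebra $S'$ of degree one in the new letters. Since the trace form is nondegenerate, $f\in\widetilde T_n'$ if and only if $\tau(f)\in\widetilde K_n'$. Lemma~\ref{pf}(3),(4) with $b=E_{ji}x_0$ now shows that the entries of $\eta_n(u)$ lie in $\widetilde T_n'$.

Conversely, the degree one part of an admissible matrix can be written as $b+b^*$, where the entries of $b$ are combinations of words $wx_0w'$. By the first statement of the theorem and Lemma~\ref{pf}(3), the degree one part of $\widetilde K_n'$ is spanned by the elements
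$$\pi_m(u)\,\tau(f)\quad\text{and}\quad g\tr(\eta_{m-1}(u)_{ij}\,wx_0w')=\tau(g\,w'\eta_{m-1}(u)_{ij}\,w).$$
Here $m>n$, $g\in S'$, and $u,f,g,w,w'$ do not involve the new letters. Finally,
\begin{equation}\label{rec}
\eta_m(u)=u\,\eta_{m-1}(u)+(-1)^m\pi_m(u).
\end{equation}
So for $m>n$ the entries of $\eta_{m-1}(u)$ lie in the ideal described in the theorem. \qed

\section{Proof of Theorem~\ref{O}}

The next lemma is a generating function version of~\cite[Lemma~6.14]{L}, extended to $\eta_m$ and to $p=2$. Let $W$ be the space of the matrices $u(a,b,c)$. We regard $\pi_m$ and $\eta_m$ as linear maps on $\Gamma^m(W)$, with values in the large free algebras.

\begin{lemma}\label{key}
Let $f\in\Gamma^i(W)$ and $f'\in\Gamma^j(W)$. Then $\pi_{i+j}(ff')$ lies in the ideal generated by the values of $\pi_j$. The entries of $\eta_{i+j}(ff')$ lie in the ideal generated by the entries of the values of $\eta_j$.
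\end{lemma}
\begin{proof}
We may take $f=u^{[i]}$ and $f'=v^{[j]}$. There is a series $g\in1+\la M_2(\FF\Y)[[\la]]$ with $g(1-\la u)g^*=1$. Indeed, if $g(1-\la u)g^*\equiv1-\la^k(b+b^*)$ modulo $\la^{k+1}$, replace $g$ by $(1+\la^kb)g$ and continue.

Then $g(1-\la u-\mu v)g^*=1-\mu gvg^*$. Put $H(u)=\Pi(u)(1-u)^{-1}=\sum_m\eta_m(u)$. Lemma~\ref{pf}(1) gives $D(1-g)\Pi(\la u)=1$ and hence
$$\Pi(\la u+\mu v)=\Pi(\la u)\,\Pi(\mu gvg^*),\qquad H(\la u+\mu v)=\Pi(\la u)\,g^*H(\mu gvg^*)g.$$
Compare the coefficients of $\la^i\mu^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{O}]
The listed elements are identities by Theorem~\ref{Olarge}. Let $B$ be the quotient by the T-ideal they generate, in part 1 or in part 2. In part 2 we have $\chi_n(a)=0$ in $B$, as this is the upper left entry of $\eta_n(u(a,0,0))$. By Lemma~\ref{mult}, $D$ is multiplicative in $B$. Hence so is $a\mapsto D(a^T)$, and by Lemma~\ref{factor} both satisfy Amitsur's formulas.

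Suppose that $\si_t(a)-\si_t(a^T)$ is not identically zero in $B$, with $t$ least. By Amitsur's formula this difference is additive in $a$. It is homogeneous of degree $t$, so $(\alpha+\alpha')^t=\alpha^t+\alpha'^{\,t}$ on $\FF$. Thus $t\leq n$ is a $p$-power, contrary to (b). Therefore the quotient map factors through $S'$, or through $S'\otimes\FF\Y^{\#}$, and $\si_t(a)$ goes to zero for $t>n$. By Theorem~\ref{Olarge}, it remains to show that $\pi_m=0$ in $B$ for all $m>n$.

Suppose not, and take the least $m>n$ with $\pi_m\neq0$. Let $f\in\Gamma^{m-j}(W)$ and $f'\in\Gamma^j(W)$. Lemma~\ref{key} gives $\pi_m(ff')=0$ for $n<j<m$. In part 2 this also holds for $j=n$. Indeed, there (\ref{rec}) gives $\eta_j=0$ for $n\leq j<m$ and $\eta_m=(-1)^m\pi_m$, so the second statement of Lemma~\ref{key} applies.

Assume that $\pi_m$ is nonzero on a product of two or more generators of $\Gamma(W)$. Let $q$ be the least degree of a factor. Then $q$ divides $m$ and $q\leq m-q$. By the previous paragraph $m-q\leq n$, and $m-q<n$ in part 2. By Remark~\ref{arith}, $\pi_m$ is one of the elements (c), a contradiction.

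So $\pi_m$ vanishes on all such products, which means that it is additive on $W$. Then
$$\pi_m(a,b,c)=\pi_m(a,0,0)+\pi_m(0,b,0)+\pi_m(0,0,c)=\si_m(a)=0.$$
This contradiction proves parts 1 and 2.

Part 3 follows from Lemma~\ref{lower} for $K_n'$ and $T_n'$, whose proof uses the same two homomorphisms. For $m\leq n$ nothing changes. For $m>n$ we send $x_i^T$ to $\diag(Z_i^T,\ldots,Z_i^T)$ and use Theorem~\ref{Olarge} in place of Theorem~\ref{Zub}. By the product formula, $\Pi(\la u)$ goes to the $q$-th power of its value at the $Z_i$. So $\pi_t(u)$ is killed whenever $q\nmid t$, in particular for $n<t<m$. If $q\nmid n$, then so is $\eta_n(u)$, which has the same image as $\pm\pi_n(u)$. The computation of $h(A_m)$ is unchanged.
\end{proof}

\section{Other coefficients and the symplectic case}\label{last}

\subsection{Commutative rings}
Over a commutative ring $\KK$ we treat the forms as polynomial laws. That is, we replace $\si\X_n$ by the symmetric algebra of $\bigoplus_{t=1}^n\Gamma^t(\KK\X)$, and likewise for $\si\Y_n$. To {\it polarize} an identity is to substitute combinations of words with indeterminate coefficients for its letters and take the coefficient of a monomial in the indeterminates.

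\begin{cor}
Over any $\KK$, each of the four ideals of identities of generic matrices is generated by the polarizations of the corresponding basis in Theorem~\ref{GL} or~\ref{O}. Here the bases are taken for $p=0$ and for all primes $p$ not invertible in $\KK$.
\end{cor}
\begin{proof}
Let $\ZZ'$ be obtained from $\ZZ$ by inverting the primes invertible in $\KK$. Let $Q$ be the quotient of the free algebra over $\ZZ'$ by the polarizations. In each multidegree, the evaluation of $Q$ is a map from a finitely generated $\ZZ'$-module to a free one of finite rank. By the theorems, it becomes injective over the algebraic closure of $\mathbb Q$ and of each residue field of $\ZZ'$. So it is split injective, and it remains injective after tensoring with $\KK$.
\end{proof}

\subsection{Symplectic invariants}
Let $n$ be even, and now evaluate $x_i^T$ at $X_i^\star=\Omega^{-1}X_i^T\Omega$. Call a primitive word $e$ {\it symmetric} if $e^T$ is a rotation of $e$. No letter is fixed by the involution, so some rotation of such a word has the form $ww^T$. Let $S''_\ZZ\supset S'_\ZZ$ be the polynomial ring in which, for symmetric $e$, the generators $\si_t(e)$ are replaced by generators $\rho_t(e)$ satisfying
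$$\sum_t(-\la)^t\si_t(e)=\Bigl(\sum_t(-\la)^t\rho_t(e)\Bigr)^2,\qquad\rho_0=1.$$
The word $ww^T$ evaluates to a product of two alternating matrices. So by (\ref{square}), $\rho_t(e)$ evaluates to an integer polynomial. This defines a map $S''=S''_\ZZ\otimes\FF\to R$.

If $u$ is a square matrix over $\KK\Y$ with $u^T=u$, then $D(u)$ is a square in the completion of $S''_\ZZ\otimes\KK$. Indeed, the factors of (\ref{D}) pair off, except for paths that are rotations of their reverses. Up to rotation such a path has label $ce^l$ with $e$ symmetric. Its factor is the square of $\sum_t(-c)^tP_{t,l}(\rho_1(e),\rho_2(e),\ldots)$. Let $\Pi(u)$ be the square root so obtained. For $a=a^T\in\FF\Y$ put $\Pi(\la a)=\sum_m(-\la)^m\rho_m(a)$. Lemma~\ref{pf}(2) holds for blocks of any sizes, with the same proof.

\begin{theo}\label{Sp}
For every $p$, the kernel of $S''\to R$ is generated by $\rho_m(a)$, where $m>n/2$ and $a=a^T\in\FF\Y$.
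\end{theo}
\begin{proof}
These elements are relations because $\Omega(1-\la a)$ evaluates to an alternating $n\times n$ matrix. For the converse we repeat Section~\ref{sft} with the following changes.

The numbers $N$ and $k$ are even, $\be$ is a generic alternating matrix, and $\be_k=\diag(\Omega,0)$ has rank $k$. The map $\theta$ is given by $x_i\mapsto X_i\be$, $x_i^T\mapsto-X_i^T\be$. It is defined on $S''$ because $ww^T$ again goes to a product of two alternating matrices. The space $J_k$ is formed from the $\rho_m(a)$ with $2m>k$.

In Step~1, a general alternating matrix is $h^T\Lambda h$ with $h$ upper unitriangular and $\Lambda$ block diagonal with $2\times2$ blocks. So the highest weight vectors of $\FF[\be]$ are multiples of products of leading principal Pfaffians. Those in $I_k$ involve a Pfaffian of size greater than $k$.

In Steps 2 and 3, $\mathbf B$ is block diagonal with $s$ blocks $\be$, and $\psi$ is defined on $\Lambda^{2s}(\FF^s\otimes V^*)$. The module $L_k$ is the part of degree greater than $k$ in the first copy of $V^*$. The matrix $C$ has $s$ columns, and we count the degree in the first one.

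In Step~4, $Z\mathbf B$ is the image of $u=v+v^T$ for $v=\sum_iC_ix_i$, and $u_{11}$ has size $1\times1$. The part of $\Pi(u)$ of degree $2m$ in the first column is $\pm\Pi(u_{22})\rho_m(u_{11}+u_{12}(1-u_{22})^{-1}u_{12}^T)$.

In Step~5 we use that for $p=0$ there are no symplectic relations of degree at most $N/2$ for $N\times N$ matrices~\cite{Pr}. At $\be=\be_n$, the corners of $X_i\be$ and $-X_i^T\be$ are a generic $n\times n$ matrix and its symplectic transpose.
\end{proof}

\begin{cor}[Conjecture~1.2 of~\cite{LF}]
Let $p=2$. The ideal of elements of $S'$ that vanish on matrices with symplectic transposition for all even $n$ is generated by $\si_t(e)$, where $t$ is odd and $e$ is a symmetric primitive word.
\end{cor}
\begin{proof}
By Theorem~\ref{Sp}, the relations in $S''$ have degree greater than $n/2$. So the ideal in question is the kernel of $S'\to S''$. For symmetric $e$ this map sends $\si_{2t}(e)$ to $\rho_t(e)^2$ and $\si_{2t+1}(e)$ to $0$. It fixes the other generators.
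\end{proof}

\begin{remark}
For $p=2$ and $n\geq4$ the forms $\rho_t$ give new invariants. On a diagonal matrix $X$, the invariant $\rho_1(xx^T)$ equals $X_{11}X_{22}+X_{33}X_{44}+\cdots$, which is not symmetric in the diagonal entries. The quadratic invariants built from the $\si_t$ are spanned by $\tr(X)^2$, $\si_2(X)$ and $\tr(XX^\star)=0$, which are symmetric. So the statement that the $\si_t$ generate all symplectic invariants, as quoted in~\cite[Theorem~2.1(c)]{LS}, requires $p\neq2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{A} S.A. Amitsur, {\it On the characteristic polynomial of a sum of matrices}, Linear Multilinear Algebra {\bf 8} (1980), 177--182.
\bibitem{Ch} G. Chenevier, {\it The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, London Math. Soc. Lecture Note Ser. {\bf 414} (2014), 221--285.
\bibitem{D} S. Donkin, {\it Invariants of several matrices}, Invent. Math. {\bf 110} (1992), 389--401.
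\bibitem{Fr} E.M. Friedlander, {\it A canonical filtration for certain rational modules}, Math. Z. {\bf 188} (1985), 433--438.
\bibitem{IW} M. Ishikawa, M. Wakayama, {\it Minor summation formula of Pfaffians}, Linear Multilinear Algebra {\bf 39} (1995), 285--305.
\bibitem{J} J.C. Jantzen, {\it Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{LO} A.A. Lopatin, {\it Relations between $O(n)$-invariants of several matrices}, arXiv:0902.4266.
\bibitem{LF} A.A. Lopatin, {\it Free relations for matrix invariants in modular case}, J. Pure Appl. Algebra {\bf 216} (2012), 427--437; arXiv:1011.5201.
\bibitem{L} A.A. Lopatin, {\it Matrix identities with forms}, arXiv:1204.5554.
\bibitem{LS} A.A. Lopatin, {\it Identities for matrix invariants of the symplectic group}, arXiv:1303.0896.
\bibitem{Pr} C. Procesi, {\it The invariant theory of $n\times n$ matrices}, Adv. Math. {\bf 19} (1976), 306--381.
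\bibitem{Raz} Yu.P. Razmyslov, {\it Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 38} (1974), 723--756.
\bibitem{RS} C. Reutenauer, M.-P. Sch\"utzenberger, {\it A formula for the determinant of a sum of matrices}, Lett. Math. Phys. {\bf 13} (1987), 299--302.
\bibitem{St} J.R. Stembridge, {\it Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. {\bf 83} (1990), 96--131.
\bibitem{V} F. Vaccarino, {\it Generalized symmetric functions and invariants of matrices}, Math. Z. {\bf 260} (2008), 509--526.
\bibitem{Z} A.N. Zubkov, {\it On a generalization of the Razmyslov--Procesi theorem}, Algebra and Logic {\bf 35} (1996), 241--254.
\bibitem{ZII} A.N. Zubkov, {\it Invariants of mixed representations of quivers II: Defining relations and applications}, J. Algebra Appl. {\bf 4} (2005), 287--312.
\end{thebibliography}
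\end{document}
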